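\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A spectral condition for cycles of almost every length up to the circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a graph $G$ of large order $n$ has circumference $c$ and spectral radius $\mu(G)>\sqrt{\lfloor n^2/4\rfloor}$, then it has cycles of all lengths from $3$ to $c-2$. This hypothesis was known to force the lengths up to $((3-\sqrt5)/2-\varepsilon)n$.

The range cannot be extended: there are Hamiltonian graphs with $\mu(G)>0.518n$ and no cycle of length $n-1$.

For graphs with a triangle, the hypothesis can be relaxed to $\mu(G)\ge (n-1)/2-3/n$, but not to $\mu(G)\ge (n-1)/2-4/n$.
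\end{abstract}

\section*{Introduction}

Write $\mu(G)$ for the largest adjacency eigenvalue of a graph $G$, and $c(G)$ for the length of its longest cycle. Nikiforov \cite{Nik} proved that a graph of large order $n$ with $\mu(G)>\sqrt{\lfloor n^2/4\rfloor}$ contains $C_t$ whenever $3\le t\le n/320$. The constant was raised to $1/160$ by Ning and Peng \cite{NP} and to $1/7$ by Zhai and Lin \cite{ZL}. Li and Ning \cite{LN} obtained $1/4-\varepsilon$, and Zhang \cite{Zh} obtained $1/3-\varepsilon$. Recently Ning and Zhai \cite{NZ} reached $(3-\sqrt5)/2-\varepsilon$.

The last constant is optimal, but the example showing this, the join of a clique and an independent set, has no longer cycles at all. This leaves open which lengths occur when longer cycles do exist. For edge conditions the answer is classical. Bondy \cite{Bo1,Bo2} showed that more than $n^2/4$ edges force every length from $3$ to $c(G)$, and Brandt \cite{Br} extended this to nonbipartite graphs with more than $(n-1)^2/4+1$ edges. We give the answer for the spectral condition.

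\begin{theorem}\label{th1}
If $n$ is sufficiently large and $G$ is a graph of order $n$ with $\mu(G)>\sqrt{\lfloor n^2/4\rfloor}$, then $C_t\subset G$ for every $t$ with $3\le t\le c(G)-2$.
\end{theorem}

One might expect the length $c(G)-1$ to occur as well, as in Bondy's theorem. This is false.

\begin{proposition}\label{ex}
For every large $n$ there is a Hamiltonian graph $G$ of order $n$ with $\mu(G)>0.518n$ and no cycle of length $n-1$.
\end{proposition}

The hypothesis of Theorem \ref{th1} forces a triangle (\cite{Nos}, see also \cite{Nik}), so it implies that
\begin{equation}\label{H}
C_3\subset G\qquad\text{and}\qquad \mu(G)\ge\frac{n-1}{2}-\frac3n .
\end{equation}
Hence Theorem \ref{th1} is contained in the next result.

\begin{theorem}\label{th2}
Let $\varepsilon>0$, let $n$ be sufficiently large, and let $G$ be a graph of order $n$ and circumference $c$ satisfying (\ref{H}). Then

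(i) $C_t\subset G$ for every $t$ with $3\le t\le c-2$;

(ii) $C_{c-1}\subset G$ if $3\mu(G)^2\ge c(2n-c)+\varepsilon n^2$; in particular, this is so if $c\le(1/2-\varepsilon)n$ or $\mu(G)\ge(1/\sqrt3+\varepsilon)n$.
\end{theorem}

In (\ref{H}) one cannot replace $3/n$ by $4/n$. Indeed, let $n=2k-1$ and replace one edge of $K_k$ by a path of length $k$. The resulting graph is Hamiltonian, has no $C_{k+1}$, and has spectral radius at least $k-1-2/k>(n-1)/2-4/n$.

Theorem \ref{th2} also gives a spectral counterpart of Brandt's theorem. Let $S_n$ be obtained by subdividing one edge of $K_{a,b}$, where $a=\lfloor (n-1)/2\rfloor$ and $b=\lceil (n-1)/2\rceil$. Lin, Ning and Wu \cite{LNW} proved that every nonbipartite graph $G\ne S_n$ of order $n$ with $\mu(G)\ge\mu(S_n)$ has a triangle. By Rayleigh's principle, $\mu(S_n)\ge\sqrt{ab}-1/\sqrt{ab}$. So for large $n$ these graphs satisfy (\ref{H}) and have all cycle lengths from $3$ to $c(G)-2$. Zou, Feng and Li \cite{ZFL} had obtained the lengths from $4$ to $(1/3-\varepsilon)n$ under a slightly weaker hypothesis.

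Together with known bounds on the circumference, Theorem \ref{th2} also turns the error term $\varepsilon n$ of Ning and Zhai into a constant.

\begin{corollary}\label{cor}
Every graph of large order $n$ satisfying (\ref{H}) contains $C_t$ for all $t$ with $3\le t\le(3-\sqrt5)n/2-20$.
\end{corollary}

We deduce Theorem \ref{th2} from three statements about sequences of graphs $G$ whose order $n$ tends to infinity. A \emph{Tur\'an pair} in $G$ consists of two disjoint sets of $n/2+o(n)$ vertices such that each vertex of either set is adjacent to all but $o(n)$ vertices of the other. Throughout, $D$ is one of the sets $\{1\}$, $\{2\}$, $\{1,3\}$, and
\[
\kappa=3\ \text{ if } D=\{1\},\qquad \kappa=4\ \text{ otherwise}.
\]
A cycle $C\subset G$ of length $L$ is \emph{$D$-rigid} if $G$ has no cycle of length $L-d$ with $d\in D$ and, in case $1\in D$, also $L=c(G)$.

\begin{theorem}\label{th3}
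Let $G$ have a $D$-rigid cycle $C$ of length $L\ge n/400$. Then there is a set $U\subset V(G)\setminus V(C)$, joined to the rest of $G$ by $o(n^2)$ edges, such that
\[
\mu(G-U)\le\sqrt{L(2n-L)/\kappa}+o(n).
\]
If moreover $\kappa=4$ and $\mu(G-U)\ge n/2-o(n)$, then $G$ has a Tur\'an pair.
\end{theorem}

This leaves two extremal configurations, which we treat exactly.

\begin{lemma}\label{bip}
If $G$ satisfies (\ref{H}) and has a Tur\'an pair, then for large $n$ it contains $C_t$ for all $t$ with $3\le t\le c(G)-2$.
\end{lemma}

\begin{lemma}\label{cli}
In Theorem \ref{th3}, suppose that $\kappa=4$, that $L=n/2+o(n)$, and that $U$ spans $n^2/8+o(n^2)$ edges. Then $\mu(G)<(n-1)/2-3/n$ for large $n$.
\end{lemma}

Unlike \cite{NZ}, which builds cycles by the regularity lemma, we shorten a given cycle. Shortening by pairs of chords goes back to Bondy \cite{Bo1}, and the length $n-1$ is already exceptional in the cycle structure theorem of Schmeichel and Hakimi \cite{SH}. Our main step converts the missing chords into edge weights that bound the spectral radius.

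\section*{Proofs}

We use the following notation:

- $|G|$ and $e(G)$ are the numbers of vertices and edges of $G$;

- $G[U]$ is the subgraph induced by $U$, and $G\vee H$ is the join of $G$ and $H$;

- the distance between two vertices of a cycle is measured along the cycle.

Terms $o(\cdot)$ are uniform over vertices, and $n$ is always large. To prove that a quantity is $o(n^k)$, we pass to a subsequence on which it is $\Omega(n^k)$ and derive a contradiction.

We need Stanley's bound $\mu(G)(\mu(G)+1)\le2e(G)$ from \cite{St}. As $\mu$ is subadditive, it shows that deleting $o(n^2)$ edges changes $\mu$ by $o(n)$. If $\mu=\mu(G)\ge n/2-1$, then the entries of a unit eigenvector to $\mu$ satisfy $x_u^2\le n/\mu^2$ by the Cauchy--Schwarz inequality. Thus, in this case,
\begin{equation}\label{del}
x_u^2\le 4.5/n,\quad\text{and deleting $m$ edges lowers $\mu$ by at most $9m/n$.}
\end{equation}

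The first fact is a form of the Schur test; compare Lu and Man \cite{LM}. It follows by summing $2\sqrt\kappa\,x_ux_v\le h(u,v)x_u^2+h(v,u)x_v^2$ over the edges.

\begin{fact}\label{schur}
Suppose that each edge $uv$ of $G$ has positive weights $h(u,v)$ and $h(v,u)$ with product at least $\kappa$, and that the \emph{load} $\sum_v h(u,v)$ of each vertex $u$ is at most $M$. Then $\mu(G)\le M/\sqrt\kappa$.
\end{fact}

\begin{fact}[\cite{Nik}, Theorem 2]\label{stab}
Let $0<\theta<2^{-16}$ and let $n$ be large. If $|G|=n$, $\mu(G)>(1/2-\theta)n$, and $G$ lacks $C_t$ for some $3\le t\le n/321$, then $G$ has an induced bipartite subgraph of order greater than $(1-4\theta^{1/3})n$ and minimum degree greater than $(1/2-7\theta^{1/3})n$.
\end{fact}

In particular, if such graphs satisfy $\mu(G)\ge n/2-o(n)$, then they have a Tur\'an pair.

\begin{fact}[\cite{EG}]\label{eg}
If $G$ has no cycle longer than $\ell\ge2$, then $2e(G)\le\ell(|G|-1)$.
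\end{fact}

\begin{fact}[\cite{KST}]\label{kst}
For fixed $m$ and large $n$, any set of $\Omega(n^2)$ ordered pairs from an $n$-element set contains a product $A\times B$ with $|A|=|B|=m$.
\end{fact}

\subsubsection*{A lemma on weights}

Let $L\ge100$ and let $E\subset\mathbb Z_L^2$ be symmetric, with no element $(i,i)$. We call $(i,j)\in E$ an \emph{entry} in row $i$ and column $j$. Two entries that differ by $(a,b)$, where $1\le|a|,|b|\le9$, form a \emph{pair} of \emph{defect} $|a|+|b|-2$. The pair is \emph{crossing} if $ab>0$. Consider the conditions:

\smallskip
(P1) no crossing pair has its defect in $D$;

(P2) no $10\times10$ square contains two pairs, possibly overlapping or equal, whose defects add up to an element of $D$.

\begin{lemma}\label{wt}
Let $E$ satisfy (P1) and (P2). Let $0\le\tau\le1/20$, with $\tau=0$ if $D=\{1\}$. There is a function $h:E\to[1-\tau,\infty)$ with all row sums at most $L$ such that $h(i,j)h(j,i)\ge\kappa$ for all $(i,j)\in E$. Moreover, $h(i,j)h(j,i)\ge\kappa+\tau$ unless

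(a) $D=\{2\}$ and $\{h(i,j),h(j,i)\}=\{1,4\}$, or

(b) $D=\{1,3\}$ and all four of $(i\pm2,j)$, $(i,j\pm2)$ are entries.
\end{lemma}

\noindent\textbf{Proof.}
A \emph{run} is a maximal set of consecutive entries in a row. Its \emph{allowance} is its length plus the average length of the two empty intervals next to it. The allowances in a nonempty row add up to $L$, and a run of length $\ell$ has allowance at least $\ell+1$.

An entry is \emph{single} if it has no neighbor in its row, a \emph{junction} if it has a neighbor both in its row and in its column, and \emph{plain} otherwise. For an entry $e=(i,j)$, let $f^+$ and $f^-$ be the least positive integers with $(i+f^+,j)\in E$ and $(i-f^-,j)\in E$. Put $v(e)=(f^++f^-)/2$. Define
\[
h(e)=\begin{cases}
\text{the allowance of }\{e\}&\text{if $e$ is single},\\
2+\tau/4&\text{if $e$ is a junction},\\
\max\{1-\tau,\ (\kappa+\tau)/v(e)\}&\text{if $e$ is plain},
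\end{cases}
\]
except that $h(e)=1$ if $D=\{2\}$, $e$ is plain, and $v(e)=4$.

We first check the products. The transpose of a junction is a junction, and the transpose of a plain entry $e$ is single, with weight $v(e)$. In both cases the product is as claimed. If $e$ and its transpose are both single, their weights are multiples of $1/2$ and at least $2$. The product is then at least $5$, unless all of $(i\pm2,j)$, $(i,j\pm2)$ are entries. In that case it is $4$, and $D\neq\{2\}$ by (P1).

It remains to show that the weight of a run of length $\ell\ge2$ is at most its allowance. We use coordinates relative to the entry $e=(0,0)$ under discussion. Conditions (P1) and (P2) are invariant under $(i,j)\mapsto(-i,-j)$, which exchanges left with right and $f^+$ with $f^-$.

If $e$ is plain, then $f^\pm\ge2$. Applying (P1) to $(f^+,0)$ and the entries to the left of $e$, we find that
\begin{equation}\label{gap}
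f^+-1\notin D\ \text{ if }(0,-1)\in E,\qquad f^+\notin D\ \text{ if }(0,-2)\in E.
\end{equation}
Also, if $v(e)$ is at least $3$, $3.5$, $4$ or $4.5$, then $h(e)$ is at most $1.35$, $1.16$, $1+\tau/4$ or $1-\tau$, respectively.

\medskip
\emph{Case 1: the run has no junction.}

Let $D=\{1\}$. By (\ref{gap}), the ends have $v\ge2.5$ and the inner entries have $v\ge3$. The weight of the run is at most $\ell+0.4$.

Let $D=\{2\}$. By (P2) there are no pairs of defect $1$ at all, so $f^\pm\ge3$. By (\ref{gap}), the ends have $v\ge3.5$, while the inner entries have $v\ge4$ and hence $h\le1$. The weight is at most $\ell+0.32$.

Let $D=\{1,3\}$, and suppose that $(0,-1)\in E$. Then $f^+=3$ or $f^+\ge5$, and the latter holds if also $(0,-2)\in E$. If $f^+=3$, then $(0,-1)$ and $(3,0)$ form a pair of defect $2$, so (P2) excludes $(-2,0)$. Thus $v\ge3$ throughout the run. If $\ell\ge3$, the ends have $v\ge3.5$. If $\ell\ge4$, the entries next to the ends have $v\ge4$, and the other inner entries have $v\ge5$. So the weight is at most $2.7$ for $\ell=2$, at most $3.67$ for $\ell=3$, and at most $\ell+0.35$ for $\ell\ge4$.

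\medskip
\emph{Case 2: the run has a junction $e=(0,0)$.}

A row neighbor and a column neighbor of $e$ form a pair of defect $0$. So, for each $D$, (P2) excludes pairs of defect $1$ in $[-4,4]^2$. In particular, $(0,\pm2)\notin E$. Hence either $\ell=2$, or $\ell=3$ with $e$ in the middle and both ends plain. Also, the plain entries of the run have $f^\pm\ge3$.

If $\ell=2$ and there is one junction, the allowance is at least $3.5$ and the weight is at most $3.37$.

If $\ell=2$ and there are two junctions, the allowance is at least $4$, which suffices for $D=\{1\}$. Let $\kappa=4$. The column neighbors of the two junctions lie in the same row, so we may assume that the run is $(0,0),(0,1)$ and that $(1,0),(1,1)\in E$. With these two entries, $(0,-3)$ would form crossing pairs of defects $2$ and $3$. So $(0,-3)\notin E$, and the allowance is at least $4.5>4+\tau/2$.

Let $\ell=3$, and assume by symmetry that $(1,0)\in E$. If $D=\{1\}$, the weights are $1,2,1$. If $D=\{2\}$, then $(0,-3)\notin E$ by (P1), so the allowance is at least $4.5$; the ends have $v\ge3.5$, so the weight is at most $4.34$. Finally, let $D=\{1,3\}$. The end $(0,1)$ has $f^+\ge5$ and $f^-\ge3$. The end $(0,-1)$ has $f^-\ge5$ and $f^+\ge4$, since $(3,-1)$ and $(1,0)$ would form a pair of defect $1$. The weight is at most $(1+\tau/4)+(2+\tau/4)+(1-\tau)\le4$.
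\qed

\subsubsection*{Proof of Theorem \ref{th3}}

Identify $V(C)$ with $\mathbb Z_L$ in cyclic order, and put $R=V(G)\setminus V(C)$.

\medskip
\emph{Step 1: the set $U$.} Fix $\delta>0$. Let $W$ be the set of vertices of $R$ with at least $\delta n$ neighbors on $C$ and at least $\delta n$ neighbors in $R$. We claim that $|W|<\delta n$ for large $n$.

Suppose not. Split $C$ into at most $\delta n/10$ arcs of at most $m=\lceil20/\delta\rceil$ vertices each. For each $w\in W$, at least $\delta n/(2m)$ of these arcs contain five or more neighbors of $w$. Among five vertices of an arc, two are at an even distance of at least $4$. By averaging, some $u,v\in V(C)$ at an even distance $d\in[4,m]$ have $\Omega(n)$ common neighbors in $W$. By Fact \ref{kst}, $G[R]$ contains a $K_{m,m}$ with one side among these common neighbors. Through it, $u$ and $v$ are joined by paths of lengths $d-2$ and $d+2$. So $G$ contains both $C_{L-2}$ and $C_{L+2}$, contrary to rigidity.

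Now let $\delta\to0$ sufficiently slowly. Let $U$ consist of the vertices of $R$ with fewer than $\delta n$ neighbors on $C$, and put $R_0=R\setminus U$. Only $o(n^2)$ edges leave $U$ or lie inside $R_0$.

\medskip
\emph{Step 2: the chords.} Let $E_0$ be the set of $(i,j)\in\mathbb Z_L^2$ such that $i$ and $j$ are adjacent in $G$ and at distance greater than $20$. A pair in $E_0$ consists of two chords matching the ends of two disjoint arcs $I$ and $J$. The corresponding \emph{switch} deletes the edges and inner vertices of $I$ and $J$ and adds the two chords. The number of vertices lost is the defect of the pair. A crossing switch turns $C$ into a single cycle, so $E_0$ satisfies (P1). A noncrossing switch turns $C$ into two cycles.

Let $I_1,I_2,J_1,J_2$ be disjoint arcs in this cyclic order. Crossing switches at $(I_1,J_2)$ and $(I_2,J_1)$ together leave a single cycle. So does a noncrossing switch at $(I_1,J_1)$ together with any switch at $(I_2,J_2)$: the first puts $I_2$ and $J_2$ on different cycles, and the second merges these.

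Suppose that $\Omega(n^2)$ squares violate (P2). Then $\Omega(n^2)$ of them show the same pattern of entries. By Fact \ref{kst}, their first corners include a product $A\times B$ with $|A|=|B|=100$. The lower half of one of $A,B$ precedes the upper half of the other. So we can pick $i_1,i_2\in A$ and $j_1,j_2\in B$ such that the arcs of ten vertices starting at $i_1,i_2,j_1,j_2$ are disjoint and in this cyclic order. Both offending pairs occur in each of the four squares with corners $(i_r,j_s)$. Two switches as above now give a cycle of length $L-d$ with $d\in D$, a contradiction.

Thus, deleting $o(n^2)$ entries from $E_0$, we get a symmetric set $E$ satisfying (P1) and (P2). Let $H$ be the graph formed by the chords in $E$ and the edges between $C$ and $R_0$. Then $\mu(H)=\mu(G-U)+o(n)$.

\medskip
\emph{Step 3: the neighborhoods of the vertices in $R_0$.} If $D=\{2\}$, we first delete $o(n^2)$ further edges from $H$, as follows.

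No $w\in R_0$ is adjacent to both $j$ and $j+4$. There are only $o(n^2)$ choices of $(w,j)$ with $w$ adjacent to $j$ and $j+3$, since two of them with distinct $w$ and disjoint arcs give $C_{L-2}$. The same bound holds for $j$ and $j+1$. Otherwise some $w$ has $\Omega(n)$ neighbors on $C$, and so has two at a distance $d$ with $4\le d=O(1)$. The shortcut through $w$ gives a cycle of length $L-d+2$, into which we can greedily insert $d-4$ other vertices of $R_0$, obtaining $C_{L-2}$. Delete the edge $wj$ for each $(w,j)$ of these two kinds.

Next, still for $D=\{2\}$, there are only $o(n^3)$ triples $(w,i,j)$ such that $(i,j)\in E$ and $w\in R_0$ is adjacent to $i+2$ and $j+2$. Otherwise two vertices $w,w'$ share $\Omega(n^2)$ such $(i,j)$. As in Step 2, we can then make two crossing switches, each using a chord $ij$ and a path from $i+2$ to $j+2$, through $w$ in one switch and through $w'$ in the other. Each shortens the cycle by one, giving $C_{L-2}$. So, after deleting the edges at $o(n)$ vertices of $R_0$, each nonisolated $w\in R_0$ lies in $o(n^2)$ such triples.

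Now let $D$ be arbitrary. Take a nonnegative eigenvector to $\mu(H)$, and a vertex $w\in R_0$ whose neighborhood $N$ in $H$ has the largest sum of entries. (Put $N=\emptyset$ if $R_0=\emptyset$.) Give all vertices of $R_0$ the neighborhood $N$. The resulting graph $H^*$ has $\mu(H^*)\ge\mu(H)$.

The \emph{gap} of $j\in N$ is the least $g>0$ with $j+g\in N$. Let $N_2$ be the set of vertices with gap $2$. Let $N_4$ be the set of vertices with gap $4$ if $D=\{1,3\}$, and let $N_4=\emptyset$ otherwise. Put $Z=N\setminus(N_2\cup N_4)$, and write $|N_2|=aL$, $|N_4|=bL$, $|Z|=zL$.

We may assume that no edge of $H^*$ joins $N_2$ to $N_2\cup N_4$. Indeed, a chord between vertices with gaps $2$ and $g\in\{2,4\}$ gives a cycle of length $L-g+1$ in $G$, by a crossing switch through $w$. This settles the case $1\in D$. If $D=\{2\}$, there are $o(n^2)$ chords inside $N_2$, and we delete them.

We claim that $\kappa z\le1$ and
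\begin{equation}\label{key}
\frac{\kappa a}{2-\kappa z}+\kappa(b+z)\le1 .
\end{equation}

If $D=\{1,3\}$, rigidity excludes the gaps $1,3,5$, so $2a+4b+6z\le1$. The left side of (\ref{key}) is at most $(1-6z)/(1-2z)+4z\le1$.

If $D=\{1\}$, rigidity excludes the gaps $1,3$, so $2a+4z\le1$. Then $3a\le 3/2-6z\le(1-3z)(2-3z)$, which gives (\ref{key}).

If $D=\{2\}$, no two elements of $N$ differ by $1$, $3$ or $4$, so $a\le z$ and $2a+5z\le1$. For $z\le1/8$, the left side of (\ref{key}) is at most $8z\le1$. For $z\ge1/8$, we have $2a\le1-5z\le(1-4z)(1-2z)$, which gives (\ref{key}).

\medskip
\emph{Step 4: the bound.} Take the weights $h$ of Lemma \ref{wt} with $\tau=0$. They are all at least $1$, so we may truncate them at $\kappa$ and keep the products at least $\kappa$. Put $\theta_j=\kappa z$ for $j\in N_2$, and $\theta_j=1$ for the other $j\in N$. For each $j\in N$, the weights $h(j,i)$ of the edges of $H^*$ with $i\in N$ add up to at most $\theta_jL$.

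Let $r=n-L$ and $\rho=\sqrt{1+2r/L}$, and note that $L\le\rho L\le L+r$. For each chord $ij$ with $i\notin N$ and $j\in N$, multiply $h(i,j)$ by $\rho$ and divide $h(j,i)$ by $\rho$. For $u\in R_0$ and $j\in N$, set
\[
h(u,j)=\frac{\kappa\rho}{2-\theta_j},\qquad h(j,u)=\frac{2-\theta_j}{\rho}.
\]
All products are at least $\kappa$. The load of a vertex of $V(C)\setminus N$ is at most $\rho L$. By (\ref{key}), so is the load of a vertex of $R_0$. The load of $j\in N$ is at most
\[
\theta_jL+\frac{(1-\theta_j)L+(2-\theta_j)r}{\rho}
=\frac{\theta_j(\rho L+r)+(1-\theta_j)(L+2r)}{\rho}\le\frac{L+2r}{\rho}=\rho L .
\]
Since $\rho L=\sqrt{L(2n-L)}$, Fact \ref{schur} gives the first assertion.

\medskip
\emph{Step 5: near equality.} Let $\kappa=4$ and $\mu(G-U)\ge n/2-o(n)$. The first assertion gives $L=n-o(n)$. So the graph $F$ formed by the chords in $E$ has $\mu(F)\ge n/2-o(n)$. Let $x$ be a nonnegative unit eigenvector to $\mu(F)$, and take $h$ from Lemma \ref{wt} with $\tau=1/20$. Summing over the edges of $F$, we have
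\[
\sum_{ij}\bigl(h(i,j)x_i^2+h(j,i)x_j^2-4x_ix_j\bigr)\le L-2\mu(F)\le o(n),
\]
and all terms are nonnegative. Let $F_0$ consist of the edges whose term is less than $x_ix_j/100$. The sum of $x_ix_j$ over the other edges is $o(n)$, so $\mu(F_0)\ge n/2-o(n)$. Each edge of $F_0$ has $h(i,j)h(j,i)<2.005^2<4+\tau$, and so satisfies (a) or (b) of Lemma \ref{wt}.

If $D=\{2\}$, then each edge of $F_0$, suitably ordered, satisfies $(x_i-2x_j)^2<x_ix_j/100$. Hence $1.8<x_i/x_j<2.2$. Three such edges cannot form a triangle.

If $D=\{1,3\}$ and $i,j,k$ form a triangle of $F_0$ in this cyclic order, then $(i,j+2)$, $(j,k+2)$, $(k,i+2)$ are entries. This gives the cycle
\[
i,\ j+2,\dots,k,\ i+2,\dots,j,\ k+2,\dots,i
\]
of length $L-3$, a contradiction.

So $F_0$ is triangle-free. By Fact \ref{stab} it has a Tur\'an pair, and hence so does $G$.
\qed

\subsubsection*{Proof of Lemma \ref{bip}}

Let $(X,Y)$ be the Tur\'an pair, $c=c(G)$, and $\eta=10^{-4}$. Let $X'\supset X$ be the set of vertices with at least $\eta n$ neighbors in $Y$, and define $Y'\supset Y$ symmetrically. Put $S=X'\cap Y'$ and $T=V(G)\setminus(X'\cup Y')$.

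\medskip
\noindent\textbf{Claim A.} \emph{If some set of at most $2|T|$ vertices meets all edges inside $X'\setminus S$ and all edges inside $Y'\setminus S$, then $0.49|T|<1.5|S|+0.6$.}

\smallskip
A vertex of $T$ has degree at most $3\eta n$. A vertex of $X'\setminus S$ has at most $2\eta n$ neighbors in $X'\setminus S$, and similarly for $Y'\setminus S$. So we can delete the edges inside these two sets and the edges at $T$, at most $7\eta n|T|$ in all. By (\ref{del}), this lowers $\mu$ by at most $|T|/100$.

Apart from isolated vertices, what remains is a bipartite graph of order $m=n-|S|-|T|$, together with $s=|S|$ further vertices. If a unit vector has norms $\alpha$ and $\beta$ on these two parts, its Rayleigh quotient is at most $m\alpha^2/2+2\sqrt{ms}\,\alpha\beta+s\beta^2\le m/2+2s$. Hence $\mu(G)\le n/2+1.5|S|-0.49|T|$, and (\ref{H}) gives the claim.

\medskip
\emph{Short cycles.} Any two vertices of $X\cup Y$ can be joined greedily by a path alternating between $X$ and $Y$, of any length in $[2,0.9n]$ of the right parity, avoiding any bounded set of other vertices. This gives all even cycle lengths up to $0.9n$. It also gives all odd lengths in $[5,0.9n]$ if some edge lies inside $X'$ or inside $Y'$.

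If there is no such edge, then $S=\emptyset$, and $|T|\le1$ by Claim A. As $G$ has a triangle,
\begin{equation}\label{tri}
T=\{w\},\quad\text{and $w$ has neighbors in both $X'$ and $Y'$.}
\end{equation}
Joining two such neighbors through $X\cup Y$ again gives all odd lengths in $[5,0.9n]$.

\medskip
\emph{Long cycles.} A \emph{system} is either a cycle or a union of disjoint paths with labeled ends. A one-vertex path has two ends. The label $X$ is allowed at vertices of $X'$, and the label $Y$ at vertices of $Y'$. The \emph{imbalance} of a system is half the absolute difference between the numbers of the two labels. A \emph{free vertex} is a one-vertex path in $X$ with both labels $X$, or in $Y$ with both labels $Y$.

\medskip
\noindent\textbf{Claim B.} \emph{Let a system have $m=n-o(n)$ vertices and imbalance $d=o(n)$. Suppose that all but $o(n)$ of its ends in $X\cup Y$ are labeled by the set containing them. Then $G$ has a cycle of length $m-d-2j$ for each integer $j\ge0$ with $m-d-2j\ge0.8n$.}

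\smallskip
Delete from the system all edges between $X$ and $Y$. Then delete equally many edges inside $X$ and inside $Y$, until one kind runs out. Label each new end by the set containing it; the imbalance is unchanged. At each vertex of the system, the degree and the number of ends add up to $2$. Summing this over $X$ and over $Y$ and comparing, we see that only $o(n)$ edges remain. So all but $o(n)$ vertices are free.

Greedily link the nonfree paths into one path $P$, using at most three free vertices per link. (If there are none, start with a free vertex.) Extend $P$ by free vertices at both ends, so that one end is in $X$ and the other in $Y$. We can do this so that each new edge joins ends with different labels. Then the numbers of free vertices left in $X$ and in $Y$ differ by $d$.

Discard $d$ of them from the larger side, and $j$ more from each side. The rest span a balanced bipartite graph with parts of size at least $0.39n$, in which each vertex misses $o(n)$ vertices of the other part. This graph has a Hamilton cycle \cite{MM}, and all but $o(n)$ edges of that cycle can be replaced by a detour through $P$. Claim B follows.

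\medskip
Starting with the vertices of $X\cup Y$ as free vertices, we get $c=n-o(n)$. Let $C$ be a longest cycle. If $G$ contains $C_{c-1}$ or $C_{c-3}$, then Claim B, applied to that cycle and to $C$, finishes the proof. Suppose that it contains neither.

Take an arc of $C$ of length $k\le4$ with both ends outside $T$, and delete its edges and inner vertices. Claim B gives $C_{c-k}$ if the two ends can be labeled alike, and $C_{c-k+1}$ if they can be labeled differently. Hence no edge of $C$ lies inside $X'$ or inside $Y'$. Also, for each vertex of $S$ on $C$, the four vertices on either side of it belong to $T$.

Moreover, $S\subset V(C)$. Otherwise we could delete an edge of $C$ between $X$ and $Y$ and add a vertex of $S$ with one label of each kind, obtaining $C_{c+1}$. Consequently,
\begin{equation}\label{ST}
S=\emptyset\qquad\text{or}\qquad |T|\ge\max\{4|S|,8\}.
\end{equation}

Each edge of $C$ that avoids $T$ joins $X'\setminus S$ to $Y'\setminus S$. Deleting all these edges gives a system $F$ with $c$ vertices and imbalance $0$. Let $u,v\in X'\setminus S$, and suppose that each of them either lies outside $C$ or is an end in $F$, but that they are not the two ends of one path. Then $u$ and $v$ are nonadjacent. Otherwise, bring into $F$ those of them that lie outside $C$, in exchange for other free vertices of $X$, and add the edge $uv$. The new system has $c$ vertices and imbalance $1$, and yields $C_{c-1}$. The same argument applies to $Y'\setminus S$.

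In particular, the at most $2|T|$ vertices next to $T$ on $C$ meet all edges inside $X'\setminus S$ and inside $Y'\setminus S$. Claim A and (\ref{ST}) now give $S=\emptyset$ and $|T|\le1$. So $F$ has at most one nontrivial path. This path has length two, and its ends are nonadjacent, since $C_{c-1}\not\subset G$. Therefore $X'$ and $Y'$ are independent sets, and (\ref{tri}) holds.

Let $p=\min\{|X'|,|Y'|\}$. Claim B, applied to the vertices of $X'\cup Y'$ as one-vertex paths, gives $C_{2p}$. Joining a vertex of $X'$ to a vertex of $Y'$ through $w$, we also get $C_{2p+1}$. But paths in $G-w$ have at most $2p+1$ vertices, so $c\le2p+2$. Hence $C_{c-1}\subset G$, a contradiction.
\qed

\subsubsection*{Proof of Lemma \ref{cli}}

Suppose that $\mu=\mu(G)\ge(n-1)/2-3/n$, and let $\eta=10^{-4}$. Since $|U|\le n/2+o(n)$, we can discard $o(n)$ vertices of $U$ to get a set $K$ of size $n/2+o(n)$ in which each vertex misses only $o(n)$ others. Let $K'\supset K$ be the set of vertices with at least $\eta n$ neighbors in $K$. Put $k=|K'|$ and $W=V(G)\setminus K'$. Only $o(n^2)$ edges leave $K$, so $k=|K|+o(n)$.

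Any two vertices of $K'$ are joined in $G[K']$ by paths of all lengths from $3$ to $k-1$. For lengths up to $n/3$, the inner vertices can be chosen greedily in $K$, hence outside $C$. For greater lengths, first put any required vertices of $K'\setminus K$ on a path of order $o(n)$. Then finish inside $K$, using that a graph of order $m$ with minimum degree greater than $m/2$ is Hamilton-connected.

In particular, $G[K']$ has cycles of all lengths from $3$ to $k$. By rigidity, $G$ lacks $C_t$ for some $t\in\{L-3,L-2\}$. Thus $k<t\le L-2$.

Rigidity also shows that $G$ does not contain both $C_{L-1}$ and $C_{L-2}$. So two vertices of $C$ at distance $d$ are never joined outside $C$ by paths of both lengths $d-1$ and $d-2$. This has two consequences.

- Any two vertices of $P=K'\cap V(C)$ are at distance at most $4$, so $|P|\le5$. If two of them are at distance $4$, they have no common neighbor in $K$.

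- The vertices of $C$ with two or more neighbors in $K'\setminus V(C)$ are pairwise at distance at most $6$, so there are at most seven of them.

For $w\in W$, let $d_w$ be the number of its neighbors in $K'$. Then $d_w\le2\eta n$ always, and $d_w\le6$ for all but seven vertices of $W\cap V(C)$. Put $q=|W\setminus V(C)|$.

Split a unit eigenvector to $\mu$ into its parts $y$ on $K'$ and $z$ on $W$. Let $B$ be the $W\times K'$ block of the adjacency matrix; its norm is $o(n)$. By Theorem \ref{th3}, $\mu(G[W])\le\sqrt3\,n/4+o(n)\le\mu-n/20$. So the eigenvalue equations give
\[
\|z\|\le\frac{20}n\|By\|=o(1),\qquad \mu\|y\|^2\le\mu(G[K'])\|y\|^2+\frac{20}n\|By\|^2 .
\]
Using (\ref{del}), we obtain
\begin{equation}\label{pert}
\mu\le\mu(G[K'])+\frac{100}{n^2}\sum_{w\in W}d_w^2\le\mu(G[K'])+\frac{q+1}{100}.
\end{equation}
Since $n=k+L-|P|+q$, we have
\[
k-1=\frac{n-1-s}{2},\qquad\text{where } s=(L-k-3)+(4-|P|)+q\ge q-1.
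\]

If two vertices of $P$ are at distance $4$, then $G[K']$ misses at least $|K|=k-o(n)$ edges. Stanley's bound gives $\mu(G[K'])\le k-2+o(1)$, and (\ref{pert}) contradicts our assumption on $\mu$.

Thus $P$ lies within four consecutive vertices of $C$, and so $s\ge q\ge0$. As $\mu(G[K'])\le k-1$, inequality (\ref{pert}) forces $s=0$. This means that $L=k+3$, $t=k+1$, $|P|=4$ and $q=0$. So $C$ contains a path $uw_1\dots w_{k-1}v$ with $u,v\in P$ and $W=\{w_1,\dots,w_{k-1}\}$.

Since $C_{k+1}\not\subset G$, the vertices $u$ and $v$ are nonadjacent, and $d_w\le1$ for all $w\in W$. Suppose that some $w_i$ with $3\le i\le k-3$ has a neighbor $u'\in K'$. By symmetry we may assume that $u'\ne u$. Then $uw_1\dots w_iu'$ and a path of length $k-i$ in $G[K']$ form a $C_{k+1}$, which is impossible. Hence $\sum d_w^2\le4$.

The graph $K_k$ minus an edge has spectral radius
\[
\frac{k-3+\sqrt{(k+1)^2-8}}{2}<k-1-\frac2{k+1}.
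\]
Therefore (\ref{pert}) gives $\mu<(n-1)/2-4/(n+3)+400/n^2$, a contradiction.
\qed

\subsubsection*{Proof of Theorem \ref{th2}}

(i) Suppose that there are counterexamples of arbitrarily large order. Let $\gamma\ge1/2$ be the upper limit of $\mu(G)/|G|$ over all counterexamples, as $|G|\to\infty$. Take a sequence of counterexamples with $\mu(G)/n\to\gamma$. By Lemma \ref{bip}, no subsequence has a Tur\'an pair.

Let $t\le c(G)-2$ be the largest integer such that $C_t\not\subset G$. By Fact \ref{stab}, $t>n/321$. If $G$ contains $C_{t+2}$, this cycle is $\{2\}$-rigid. Otherwise, the maximality of $t$ gives $t+2=c(G)-1$, and a longest cycle is $\{1,3\}$-rigid. Passing to a subsequence, we can apply Theorem \ref{th3} with $\kappa=4$ and $L\in\{t+2,t+3\}$. For the resulting set $U$,
\begin{equation}\label{max}
\mu(G)=\max\{\mu(G[U]),\mu(G-U)\}+o(n).
\end{equation}

If the second term attained the maximum infinitely often, Theorem \ref{th3} would give a Tur\'an pair. So $\mu(G[U])=\gamma n+o(n)$, while $|U|\le320n/321$. Thus $G[U]$ satisfies (\ref{H}) for its own order, and by the choice of $\gamma$ it is not a counterexample. As it lacks $C_t$, its circumference is at most $t+1<L$. By Fact \ref{eg},
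\begin{equation}\label{fin}
n^2/4-o(n^2)\le\mu(G[U])^2\le2e(G[U])\le L(n-L).
\end{equation}
Hence $L=n/2+o(n)$ and $e(G[U])=n^2/8+o(n^2)$. Now Lemma \ref{cli} contradicts (\ref{H}).

(ii) Take a sequence of graphs satisfying (\ref{H}) and lacking $C_{c-1}$. A longest cycle is $\{1\}$-rigid, and $c\ge\mu(G)^2/n\ge n/5$ by Fact \ref{eg}. So Theorem \ref{th3} applies with $L=c$, and (\ref{max}) holds. If the second term attains the maximum, then $3\mu(G)^2\le c(2n-c)+o(n^2)$. If the first does, then (\ref{fin}) holds. In that case both $c$ and $\mu(G)$ are $n/2+o(n)$, and the same inequality follows.
\qed

\subsubsection*{Proof of Proposition \ref{ex}}

Write $n=2p+3j+2$ with $j=0.08n+O(1)$, so that $p=0.38n+O(1)$. Join two vertices in different parts of $K_{p,p}$ by a new path $P$ with inner vertices $u_1,\dots,u_{3j+2}$. Then join $u_3,u_6,\dots,u_{3j}$ to each other and to all vertices of $K_{p,p}$. The resulting graph $G$ is Hamiltonian.

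Every vertex of $P$ has a neighbor of degree two, and every edge of $P$ has an end of degree two. Hence a cycle that omits only one vertex contains all of $P$. The rest of that cycle is a path in $K_{p,p}$ with $2p-1$ vertices and with ends in different parts, which is impossible.

Finally, $G$ contains $K_j\vee K_{p,p}$, whose spectral radius is the larger root of $(\mu-j+1)(\mu-p)=2pj$. This root exceeds $0.518n$ for large $n$, since $0.438\cdot0.138<2\cdot0.38\cdot0.08$.
\qed

\subsubsection*{Proof of Corollary \ref{cor}}

We use two known results. Ai, Lei, Ning and Shi \cite{ALNS} proved that if $B$ is $2$-connected and $|B|\ge k>c(B)$, where $k\ge5$, then $\mu(B)\le\mu(K_s\vee(K_{k-2s}\cup\overline K_{|B|-k+s}))$ for some $s$ with $2\le s<k/2$. Feng, Yu and Zhang \cite{FYZ} proved that a graph of order $m$ with matching number $\nu$ has spectral radius at most $\max\{2\nu,\mu(K_\nu\vee\overline K_{m-\nu})\}$.

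By Theorem \ref{th2}, we may assume that $c=c(G)\le0.4n$, and it suffices to show that $c\ge(3-\sqrt5)n/2-20$. Choose a root in each component of $G$. In each block, delete the edges at the vertex nearest to the root. Fewer than $n$ edges are deleted, and each remaining component lies in a block. By (\ref{del}), some block $B$ has $\mu(B)\ge n/2-10$.

Apply the first result to $B$ with $k=c+1$. The comparison graph has matching number $\nu\le(c+1)/2$, so $2\nu<n/2-10$. The second result then gives
\[
(n/2-10)^2\le\nu n/2+\nu(n-\nu).
\]
Hence $\nu\ge(3-\sqrt5)n/4-9$, and $c\ge2\nu-1$ is as required.
\qed

\section*{Concluding remarks}

For large $n$, Theorem \ref{th1} and Proposition \ref{ex} show that $c(G)-1$ is the only length between $3$ and the circumference that Nikiforov's condition can fail to force. We have not determined how much larger $\mu(G)$ must be to force this length too.

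\medskip
\noindent\textbf{Question.} \emph{What is the infimum $\gamma_0$ of the numbers $\gamma$ such that every graph $G$ of large order $n$ with $\mu(G)\ge\gamma n$ contains $C_t$ for all $3\le t\le c(G)$?}

\medskip
Our results give $0.518\le\gamma_0\le1/\sqrt3<0.578$.

Our proofs also require $n$ to be large, and we do not know whether Theorem \ref{th1} holds for every order.

\end{document}
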